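\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Area}{Area}

\title[Nevanlinna-Pick spaces on curves]{Nevanlinna-Pick spaces on curves of
finite area are essentially normal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
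We prove that the restriction of the Drury-Arveson space to an analytic curve of
finite area is essentially normal. Nothing is assumed about the singularities, the
topology or the boundary of the curve. We also show that this restriction and the
Hardy space of the curve embed into each other as modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bB_d$ be the unit ball of $\bC^d$, where $d<\infty$. The Drury-Arveson space
$H^2_d$ is the Hilbert space on $\bB_d$ with reproducing kernel
$k(z,w)=(1-\langle z,w\rangle)^{-1}$, and we denote its multiplier algebra by $\cM$.
For $X\subset\bB_d$, let $I(X)$ be the space of functions in $H^2_d$ which vanish on
$X$, and let
\[
  \cH_X=H^2_d\big|_X\cong H^2_d\ominus I(X).
\]
This is a complete Nevanlinna-Pick space, and each of its multipliers extends to an
element of $\cM$ of the same norm. If infinite $d$ is allowed, every irreducible
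complete Nevanlinna-Pick space is a rescaling of such a space \cite{AM02}.

Hartz \cite{Hartz15} proved that, apart from trivial cases, hyponormality of all
multiplication operators singles out the Hardy space of the disk among these spaces.
One may ask whether the conclusions of the theory of hyponormal operators survive
nonetheless. A central one is the theorem of Berger and Shaw \cite{BS73}, which bounds
the trace of a self-commutator by an area. We say that $\cH_X$ is \emph{essentially
normal} if the operators $T_i=M_{z_i}$ on $\cH_X$ have compact commutators
$[T_i^*,T_j]$ for all $i,j$.

For homogeneous varieties, essential normality is the subject of the Arveson-Douglas
conjecture \cite{Arveson05}. After many partial results, among them
\cite{GW08,EE15}, the conjecture was recently proved by Bruce and Dor-On \cite{BD26}
and by Ding, Fang and Tang \cite{DFT26a}. The latter authors also treat arbitrary
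polynomial submodules \cite{DFT26b}. In all of these results, the defining equations
are holomorphic across the sphere. A subvariety of the open ball need not have such
equations, and general quotients of $H^2_d$ need not be essentially normal
\cite{GRS05}.

In this note, we show that for curves, finiteness of the area can replace all
boundary regularity. By a \emph{curve}, we mean a closed analytic subset of $\bB_d$
of pure dimension one.

\begin{thm}\label{T:main}
Let $V\subset\bB_d$ be a curve of finite area. Then $\cH_V$ is essentially normal.
More generally, if $Y\subset\bB_d$ is any set such that $\cH_Y$ is essentially normal,
then $\cH_{Y\cup V}$ is essentially normal.
\end{thm}

The proof compares $\cH_V$ with a space whose multiplication operators are subnormal.
Let $b:R\to V$ be the normalization of $V$. Thus $R$ is a Riemann surface with one
connected component for each irreducible component of $V$. We regard functions on $V$
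as functions on $R$, and write $H^2(R)$ for the Hardy space of $R$ (see
Section~\ref{S:hardy}).

\begin{thm}\label{T:compare}
Let $V\subset\bB_d$ be a curve of finite area. There are holomorphic functions $u,v$
on $R$, not identically zero on any component, such that the multiplication operators
\[
  M_u:\cH_V\to H^2(R)\quad\text{and}\quad M_v:H^2(R)\to\cH_V
\]
are contractions. In particular, for every $\varphi\in H^\infty(R)$, the function
$uv\varphi$ is the restriction to $V$ of a multiplier of $H^2_d$ of norm at most
$\|\varphi\|_\infty$.
\end{thm}

\begin{rem}
(a) The curve may have infinitely many components and singular points, and infinite
genus. Its closure may contain the whole sphere. For example, an affine disk with
center $a$ has area $\pi(1-|a|^2)$, so we can take any union of affine disks whose
centers satisfy $\sum_j(1-|a_j|)<\infty$. No transversality between $Y$ and $V$ is
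required. By \cite{BD26,DFT26a}, the set $Y$ can be any homogeneous variety.

(b) The closest predecessors of Theorem~\ref{T:compare} are the extension theorems of
Alpay, Putinar and Vinnikov \cite{APV03}, Arcozzi, Rochberg and Sawyer \cite{ARS08},
and Kerr, McCarthy and Shalit \cite{KMS13}. They concern disks, planar domains and
finite Riemann surfaces which are embedded regularly up to the boundary, and they need
no factor $uv$. In general, such a factor is necessary even for smooth rational curves
\cite{DHS15}. Finite area also appears as a substitute for boundary regularity in
Berndtsson's theorem on zeros of bounded functions in $\bB_2$ \cite{Berndtsson80}.
\end{rem}

We record a consequence for the corresponding invariant subspaces. Let $S_i=M_{z_i}$
on $H^2_d$.

\begin{cor}
Let $V\subset\bB_d$ be a curve of finite area. Then the projection onto $I(V)$
commutes with each $S_i$ modulo compact operators, and
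$\sum_i(z_i-\lambda_i)I(V)$ has finite codimension in $I(V)$ for every
$\lambda\in\bB_d$.
\end{cor}

\begin{proof}
Modulo compact operators, $S$ is a commuting normal tuple with spectrum in the sphere
\cite{Arveson98}. If $P$ is the projection onto $I(V)^\perp$ and $H_i=(I-P)S_iP$, then
\[
  [T_i^*,T_i]=P[S_i^*,S_i]P-H_i^*H_i .
\]
Hence $H_i$ is compact, which is the first assertion. It follows that $S|_{I(V)}$ is
also normal with spectrum in the sphere modulo compact operators. The row
$S|_{I(V)}-\lambda$ is therefore right invertible modulo compact operators.
\end{proof}

The proof of Theorem~\ref{T:main} is by contradiction. If essential normality fails,
then a certain ideal of multipliers vanishes almost everywhere for a non-zero Carleson
measure on the sphere (Section~\ref{S:proof}). We show that this measure is absolutely
continuous with respect to harmonic measure on the curve (Section~\ref{S:carleson}),
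and this is incompatible with Theorem~\ref{T:compare}. At two points, we use Hartz's
\emph{column-row theorem} \cite{Hartz23}: if a column of scalar multipliers of $H^2_d$
is contractive, then so is the row with the same entries.

From now on, $V$ is a fixed curve of finite area.

\section{The Hardy space of a curve}\label{S:hardy}

Let $R_1,R_2,\ldots$ be the components of $R$. Each carries a non-constant bounded
holomorphic function, so there are covering maps $\tau_j:\bD\to R_j$. Let
$\cK=H^2(R)$ be the Hilbert space of holomorphic functions $f$ on $R$ with
\[
  \|f\|^2=\sum_j\|f\circ\tau_j\|_{H^2}^2<\infty .
\]
Its kernel functions $\kappa_x$, for $x\in R$, are non-zero. For
$\varphi\in H^\infty(R)$, the operator $M_\varphi$ on $\cK$ is subnormal and has norm
at most $\|\varphi\|_\infty$.

The two lemmas of this section are versions of familiar trace formulas of Berger-Shaw,
Helton-Howe and Carey-Pincus (see \cite{MP89}). We prove them in the form we need.

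\begin{lem}\label{L:trace}
The boundary values of $b\circ\tau_j$ lie in $\partial\bB_d$ almost everywhere.
Moreover, for every $\varphi\in H^\infty(R)$,
\[
  \tr[M_\varphi^*,M_\varphi]\le\frac1\pi\int_R|\varphi'|^2\,dA .
\]
\end{lem}

\begin{proof}
We may assume that $R$ is connected. Put $x_0=\tau_1(0)$, and choose regular values
$r_n^2\uparrow1$ of $|b|^2$ with $r_1>|b(x_0)|$. Let $\Omega_n$ be the component of
$\{|b|<r_n\}$ which contains $x_0$. Since $b:R\to\bB_d$ is proper, these domains are
relatively compact and smoothly bounded, and they exhaust $R$.

Let $\|\cdot\|_n$ be the $L^2$ norm for harmonic measure on $\partial\Omega_n$ at
$x_0$. If $f$ is holomorphic on $R$, then $\|f\|_n^2$ increases to the value at $x_0$
of the least harmonic majorant of $|f|^2$, which is $\|f\|^2$. In particular,
$\sum_i\|b_i\|^2=\lim r_n^2=1$. This proves the first assertion.

Let $A_n$ be the algebra of holomorphic functions on $\Omega_n$ which are smooth up to
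the boundary. Let $\cK_n$ be its closure in $L^2(\partial\Omega_n)$, let $P_n$ be the
projection onto $\cK_n$, and let $M_n$ be multiplication by $\varphi$ on $\cK_n$. We
first show that
\begin{equation}\label{E:finite}
  \tr[M_n^*,M_n]=\frac1\pi\int_{\Omega_n}|\varphi'|^2\,dA .
\end{equation}
By \cite{BS49}, there is a Cauchy kernel $C(x,y)$ on $R$. It is a function in $x$ and
a $1$-form in $y$, and is holomorphic except for a simple pole with residue $1$ along
the diagonal. The operator
$\cC f(x)=\frac1{2\pi i}\int_{\partial\Omega_n}f(y)C(x,y)$ maps
$C^\infty(\partial\Omega_n)$ into $A_n$ and fixes $A_n$. For
$\psi\in C^\infty(\partial\Omega_n)$, the commutator $K_\psi=[\cC,M_\psi]$ has the
smooth kernel $\frac1{2\pi i}(\psi(y)-\psi(x))C(x,y)$, so it is of trace class on
$L^2(\partial\Omega_n)$.

The operator $L=M_n^*+P_nK_{\overline\varphi}|_{\cK_n}$ satisfies
$Lf=\cC(\overline\varphi f)$ for $f\in A_n$. Hence
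$[L,M_n]=K_\varphi M_{\overline\varphi}|_{\cK_n}$. Since $L-M_n^*$ is of trace class
and $K_\varphi$ has range in $\cK_n$, we obtain
\[
  \tr[M_n^*,M_n]=\tr(K_\varphi M_{\overline\varphi})
  =\frac1{2\pi i}\int_{\partial\Omega_n}\overline\varphi\,d\varphi .
\]
Stokes' theorem now gives \eqref{E:finite}.

Next, we claim that $\limsup_n\|M_n^*f\|_n\le\|M_\varphi^*f\|$ for $f\in\cK$. Put
$h_n=M_n^*f$. Pass to a subsequence along which $\|h_n\|_n$ tends to the upper limit
$c$ and $h_n$ converges locally uniformly to a function $h$. Then $h\in\cK$ and
$\|h\|\le c$. For $m<n$, the form
$\langle\cdot,\cdot\rangle_n-\langle\cdot,\cdot\rangle_m$ is positive on $\cK_n$, so
\[
  |\langle f,\varphi h_n\rangle_n-\langle f,\varphi h_n\rangle_m|
  \le(\|f\|^2-\|f\|_m^2)^{1/2}\|\varphi h_n\|_n .
\]
Letting first $n$ and then $m$ tend to infinity, we find that
\[
  c^2=\lim_n\langle f,\varphi h_n\rangle_n=\langle f,\varphi h\rangle
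  \le c\,\|M_\varphi^*f\| ,
\]
which proves the claim. Consequently,
\[
  \langle[M_\varphi^*,M_\varphi]f,f\rangle
  \le\liminf_n\,\langle[M_n^*,M_n]f,f\rangle_n .
\]
Sum this inequality over a finite orthonormal set in $\cK$. The Gram matrix of that
set in $\cK_n$ tends to the identity, and $[M_n^*,M_n]\ge0$. The lemma therefore
follows from \eqref{E:finite}.
\end{proof}

Let $U_i=M_{b_i}$ on $\cK$. The lemma shows that $\sum_iU_i^*U_i=I$, and that
\begin{equation}\label{E:Gamma}
  \Gamma=I-\sum_iU_iU_i^*=\sum_i[U_i^*,U_i]
  \quad\text{satisfies}\quad
  \Gamma\ge0,\quad\tr\Gamma\le\frac{\Area(V)}\pi .
\end{equation}
For $z\in\bB_d$, put $E(z)=\bigcap_i\ker(U_i-z_i)^*$. Since $\kappa_x\in E(b(x))$,
this space is non-zero for $z\in V$. The constant in \eqref{E:Gamma} leaves almost no
room for further eigenvectors.

\begin{lem}\label{L:simple}
Every irreducible component of $V$ contains a point $a$ with $\dim E(a)=1$.
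\end{lem}

\begin{proof}
Fix $i$ and $\varepsilon>0$. For $\lambda\in\bC$, write $N=U_i-\lambda$, and put
$A=NN^*+\varepsilon$ and $B=N^*N+\varepsilon$. Then $B-A=[U_i^*,U_i]\ge0$. From
$N^*A^{-1}=B^{-1}N^*$, we obtain
\[
  \frac{\partial}{\partial\overline\lambda}(N^*A^{-1})
  =-A^{-1}+N^*A^{-1}NA^{-1}=-\varepsilon B^{-1}A^{-1}.
\]
Since $N^*A^{-1}=-\lambda^{-1}I+O(|\lambda|^{-2})$ at infinity, Stokes' theorem shows
that $\varepsilon B^{-1}A^{-1}$ has integral $\pi I$ over the plane. Hence the
function
\[
  \theta_{i,\varepsilon}(\lambda)=\tr(\varepsilon A^{-1}-\varepsilon B^{-1})
  =\tr\big([U_i^*,U_i]\,\varepsilon B^{-1}A^{-1}\big)
\]
has integral $\pi\tr[U_i^*,U_i]$.

The operator $\varepsilon A^{-1}-\varepsilon B^{-1}$ is positive. As
$\varepsilon\to0$, it converges strongly to the projection onto $\ker N^*$, unless
$\lambda$ is one of the at most countably many eigenvalues of $U_i$. Put
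$\theta_i=\liminf_n\theta_{i,1/n}$. By Fatou's lemma and \eqref{E:Gamma}, we have
$\sum_i\int_\bC\theta_i\le\Area(V)$. Moreover, for almost every $\lambda$,
\[
  \theta_i(\lambda)\ge\dim\ker(U_i-\lambda)^*
  \ge\sum_{z\in V,\ z_i=\lambda}\dim E(z)\ge\#\{z\in V:z_i=\lambda\}.
\]
The integrals of the right-hand sides add up to
$\sum_i\int_R|b_i'|^2\,dA=\Area(V)$. Thus all four terms are finite and equal for
almost every $\lambda$. On a given component of $V$, some coordinate $z_i$ is
non-constant, so it has open range and attains such a value $\lambda$.
\end{proof}

\section{Comparison with the Hardy space}\label{S:compare}

We recall the basic model theory of row contractions \cite{Arveson98,BES05}. Suppose
that $U_1,\ldots,U_d$ are commuting operators on a Hilbert space $\cK$ with
$\Gamma=I-\sum_iU_iU_i^*\ge0$. Then
\begin{equation}\label{E:poisson}
  \Pi(p\otimes\xi)=p(U)\Gamma^{1/2}\xi\qquad(p\in\bC[z],\ \xi\in\cK)
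\end{equation}
extends to a contraction $\Pi:H^2_d\otimes\cK\to\cK$. The characteristic function of
$U$ is a contractive multiplier $\Theta$ from $H^2_d\otimes\cK^d$ to
$H^2_d\otimes\cK$. (We do not restrict it to the defect spaces.) It satisfies
$\Pi^*\Pi+M_\Theta M_\Theta^*=I$, or equivalently
\begin{equation}\label{E:theta}
  I-\Theta(z)\Theta(w)^*=(1-\langle z,w\rangle)\,G(z)G(w)^*,
\end{equation}
where $G(z)=\Gamma^{1/2}(I-\sum_iz_iU_i^*)^{-1}$.

We apply this to the tuple $U$ of Section~\ref{S:hardy}. By \eqref{E:Gamma}, the
operators in \eqref{E:theta} are of trace class. Put
$\gamma_x=\Gamma^{1/2}\kappa_x$. Then
\begin{equation}\label{E:Pi}
  (\Pi F)(x)=\langle F(b(x)),\gamma_x\rangle
  \qquad(F\in H^2_d\otimes\cK,\ x\in R),
\end{equation}
that is, $\Pi^*\kappa_x=k(\cdot,b(x))\otimes\gamma_x$. Since
\[
  \langle\gamma_y,\gamma_x\rangle
  =(1-\langle b(x),b(y)\rangle)\langle\kappa_y,\kappa_x\rangle,
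\]
the operator $\Pi^*$ is an isometry. Therefore, $\ker\Pi=\ran M_\Theta$.

It follows that $\Theta(z)^*\xi=0$ if and only if $k(\cdot,z)\otimes\xi\in\ran\Pi^*$.
As $\Pi^*$ intertwines $U_i^*$ and $S_i^*\otimes I$, we conclude that
\begin{equation}\label{E:kernel}
  \dim\ker\Theta(z)^*=\dim E(z)
  \qquad\text{and}\qquad
  0\neq\gamma_x\in\ker\Theta(b(x))^* .
\end{equation}

We will extract scalar multipliers from $\Theta$ by taking determinants and cofactors.
In one variable, this device goes back to Sz.-Nagy and Foias \cite{SNF}. In several
variables, the cofactors have to be transposed, and this is where the column-row
theorem enters.

\begin{lem}\label{L:det}
Let $\cE,\cF$ be Hilbert spaces, let $e_1,e_2,\ldots$ be an orthonormal basis of
$\cE$, and let $\Phi$ be a contractive multiplier from $H^2_d\otimes\cF$ to
$H^2_d\otimes\cE$. Let $W:\cE\to\cF$ be bounded with $\|We_l\|\le1$ for all $l$. Put
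$\Psi(z)=\Phi(z)W$, and suppose that $\Psi(z)-I$ is of trace class for every $z$.
Then $\det\Psi$ is a contractive multiplier of $H^2_d$.

Moreover, let $\rho(z)\xi$ be the determinant of the operator which sends $e_1$ to
$\xi$ and $e_l$ to $\Psi(z)e_l$ for $l\ge2$. Then $\rho$ is a contractive multiplier
from $H^2_d\otimes\cE$ to $H^2_d$.
\end{lem}

\begin{proof}
Suppose first that $\dim\cE=n<\infty$. A tensor power of $\Phi$ is a product of
ampliations of $\Phi$, and so it is a contractive multiplier. By restriction, the same
holds for the exterior powers of $\Phi$. Since wedge products of the vectors $We_l$
have norm at most $1$, the columns
\[
  \Psi e_1\wedge\cdots\wedge\Psi e_n
  \qquad\text{and}\qquad
  \Psi e_2\wedge\cdots\wedge\Psi e_n
\]
are contractive multipliers. The first one is $\det\Psi$. Up to signs, the second one
has the same entries as the row $\rho$, which is thus contractive by the column-row
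theorem.

In general, apply this to the compression of $\Psi$ to the span of $e_1,\ldots,e_n$.
As $n\to\infty$, the resulting determinants converge pointwise, because the Fredholm
determinant is continuous in the trace norm. Contractivity of multipliers is preserved
under such limits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:compare}]
Fix $j$, and use Lemma~\ref{L:simple} to choose $a\in b(R_j)$ with $\dim E(a)=1$. By
\eqref{E:kernel}, there is an orthonormal basis of $\cK$ whose first vector $e_1$ spans
$\ker\Theta(a)^*$. Apply Lemma~\ref{L:det} to $\Psi(z)=\Theta(z)\Theta(a)^*$, and let
$\rho$ be the resulting row. The operator $\Psi(a)$ is positive with kernel $\bC e_1$,
so $\rho(a)e_1\neq0$.

Let $x\in R$. By \eqref{E:kernel}, the range of $\Psi(b(x))$ is orthogonal to
$\gamma_x$. If also $\xi\perp\gamma_x$, then $\rho(b(x))\xi$ is the determinant of an
operator which is not onto, and hence it vanishes. Thus there is a scalar $v_j(x)$
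with
\[
  \rho(b(x))\xi=v_j(x)\langle\xi,\gamma_x\rangle\qquad(\xi\in\cK).
\]
By \eqref{E:Pi}, this means that $(\rho F)\circ b=v_j\,\Pi F$ for all
$F\in H^2_d\otimes\cK$. Taking $F=\Pi^*h$ for $h\in\cK$, we see that
$M_{v_j}:\cK\to\cH_V$ is a contraction.

Put $u_j=\Gamma^{1/2}e_1\in\cK$. Since $\Pi(f\otimes e_1)=(f\circ b)u_j$ for
$f\in H^2_d$, the operator $M_{u_j}:\cH_V\to\cK$ is a contraction as well. The product
$u_jv_j=(\rho e_1)\circ b$ is not identically zero on $R_j$.

The indicator function of $R_j$ is a contractive multiplier of $\cK$. Hence the
functions $u$ and $v$ which equal $2^{-j}u_j$ and $2^{-j}v_j$ on $R_j$ induce
contractions. They are holomorphic, as $\cH_V$ contains the constants and $\cK$
contains these indicator functions. Finally, if $\varphi\in H^\infty(R)$, then
$M_vM_\varphi M_u$ is multiplication by $uv\varphi$ on $\cH_V$, and its norm is at most
$\|\varphi\|_\infty$. This multiplier extends to an element of $\cM$ of the same norm.
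\end{proof}

\section{Carleson measures on the sphere}\label{S:carleson}

A finite positive measure $\mu$ on $\partial\bB_d$ is a \emph{Carleson measure} if
$\|p\|_{L^2(\mu)}\le C\|p\|_{H^2_d}$ for some $C$ and all polynomials $p$. In this
case, restriction of polynomials extends to a bounded map $f\mapsto f^\mu$ from
$H^2_d$ to $L^2(\mu)$. The dilations $f_r(z)=f(rz)$ converge to $f$ in $H^2_d$ as
$r\uparrow1$, so they converge to $f^\mu$ in $L^2(\mu)$. The same applies to
$\cK$-valued functions. In particular, given countably many functions
$F\in H^2_d\otimes\cK$ or $F\in H^2_d$, there is one sequence $r_n\uparrow1$ such that
$F(r_n\zeta)\to F^\mu(\zeta)$ in norm $\mu$-almost everywhere for each of them.

Let $\omega_j$ be the image of normalized arc length under the boundary function of
$b\circ\tau_j$, and put $\omega=\sum_j2^{-j}\omega_j$. By Lemma~\ref{L:trace}, this is
a measure on the sphere. It plays the role of harmonic measure for $V$.

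\begin{lem}\label{L:ac}
Let $\mu$ be a Carleson measure such that $f^\mu=0$ for all $f\in\cM\cap I(V)$. Then
$\mu\ll\omega$.
\end{lem}

\begin{proof}
The singular part of $\mu$ satisfies the same hypotheses. It therefore suffices to
show that if $\mu\neq0$, then $\mu$ is not singular to $\omega$.

Let $\Lambda$ be a countable dense subset of the unit ball of $\cK^d$. Let
$\cN\subset L^2(\mu;\cK)$ be the closed linear span of the functions
$\chi\,(\Theta w)^\mu$, where $\chi\in L^\infty(\mu)$ and $w\in\Lambda$. We first
prove that $\cN$ is a proper subspace.

Suppose that it is not. By approximating countably many constant functions, we see
that
\begin{equation}\label{E:dense}
  \{(\Theta w)^\mu(\zeta):w\in\Lambda\}\ \text{ has dense span in }\cK
\end{equation}
for $\mu$-almost every $\zeta$.

Let $(e_l)$ be an orthonormal basis of eigenvectors of $\Gamma$, with eigenvalues
$\lambda_l$, and put $\Psi(z)=\Theta(z)\Theta(0)^*$. Note that $\Psi(0)=I-\Gamma$. For
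$s\ge1$, let $P$ be the projection onto the span $\cE$ of $e_1,\ldots,e_s$, and let
$D(z)$ be the compression of $\Psi(z)$ to $\cE^\perp$. By Lemma~\ref{L:det}, applied
to $\Phi=(I-P)\Theta$, the function $\delta=\det D$ is a contractive multiplier. Thus
\[
  \|\delta-1\|_{H^2_d}^2\le2-2\delta(0)=2-2\prod_{l>s}(1-\lambda_l).
\]
The right-hand side tends to zero as $s\to\infty$, so we can fix $s$ such that
$\delta^\mu\neq0$.

For $\mathbf w=(w_1,\ldots,w_s)\in\Lambda^s$, let $W:\cK\to\cK^d$ agree with
$\Theta(0)^*$ on $\cE^\perp$ and send $e_l$ to $w_l$ for $l\le s$. The function
$f_{\mathbf w}=\det(\Theta W)$ is a multiplier by Lemma~\ref{L:det}, and it vanishes
on $V$ by \eqref{E:kernel}. Hence $f_{\mathbf w}^\mu=0$. At points where
$\delta(z)\neq0$, the Schur complement formula gives
\begin{equation}\label{E:schur}
  f_{\mathbf w}(z)
  =\delta(z)\det\big(L(z)\Theta(z)w_1,\ldots,L(z)\Theta(z)w_s\big),
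\end{equation}
where $L(z)=P-P\Psi(z)D(z)^{-1}(I-P)$. This operator maps $\cK$ to $\cE$ and is the
identity on $\cE$. Since $D(z)$ is a contraction and $|\delta(z)|$ is the product of
its singular values, we have $\|L(z)\|\le1+|\delta(z)|^{-1}$.

Choose $r_n\uparrow1$ such that the dilations of $\delta$, of all $f_{\mathbf w}$ and
of all $\Theta w$ with $w\in\Lambda$ converge $\mu$-almost everywhere. Then there is a
point $\zeta$ at which \eqref{E:dense} holds and
\[
  \delta(r_n\zeta)\to\delta^\mu(\zeta)\neq0,\qquad
  f_{\mathbf w}(r_n\zeta)\to0,\qquad
  \Theta(r_n\zeta)w\to(\Theta w)^\mu(\zeta)
\]
for all $\mathbf w\in\Lambda^s$ and $w\in\Lambda$. For large $n$, the operators
$L(r_n\zeta)$ are uniformly bounded. As $\dim\cE<\infty$, a subsequence converges
strongly to a bounded operator $L$ from $\cK$ onto $\cE$. By \eqref{E:dense}, we can
choose $\mathbf w$ such that the vectors $L(\Theta w_l)^\mu(\zeta)$ form a basis of
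$\cE$. Along the subsequence, the right-hand side of \eqref{E:schur} then has a
non-zero limit. This contradiction shows that $\cN$ is proper.

Let $Q$ be the projection onto $\cN^\perp$. It commutes with multiplication by
$L^\infty(\mu)$. The map $F\mapsto QF^\mu$ is non-zero, since otherwise $\cN$ would
contain all constant functions. It vanishes on $\ran M_\Theta=\ker\Pi$. Hence there is
a non-zero bounded operator $Z:\cK\to L^2(\mu;\cK)$ with $Z\Pi F=QF^\mu$, and this
operator satisfies $ZU_i=M_{\zeta_i}Z$.

Choose $h\in\cK$ with $Zh\neq0$, and put $d\mu'=\|(Zh)(\zeta)\|^2\,d\mu$. By the
definition of the norm of $\cK$, there is a finite measure $\omega'\ll\omega$ such
that $\|p(U)h\|^2=\int|p|^2\,d\omega'$ for all polynomials $p$. Therefore,
\[
  \int|p|^2\,d\mu'=\|Zp(U)h\|^2\le\|Z\|^2\int|p|^2\,d\omega' .
\]
After normalization, the kernels $|1+\langle\zeta,\xi\rangle|^{2m}$ form an
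approximate identity on the sphere. The last inequality thus remains valid with any
non-negative continuous function in place of $|p|^2$. Hence $\mu'\le\|Z\|^2\omega'$.
Since $0\neq\mu'\ll\mu$, the measure $\mu$ is not singular to $\omega$.
\end{proof}

\begin{lem}\label{L:zero}
Let $\mu$ be as in Lemma~\ref{L:ac}. Suppose that $h^\mu=0$ for some $h\in H^2_d$
which is not identically zero on any irreducible component of $V$. Then $\mu=0$.
\end{lem}

\begin{proof}
Let $u$ be as in Theorem~\ref{T:compare}. Then $(h_r\circ b)u\to(h\circ b)u$ in $\cK$
as $r\uparrow1$. The lifts of $u$ and of $(h\circ b)u$ under each $\tau_j$ are non-zero
functions in $H^2$, so their boundary values are non-zero almost everywhere. We can
therefore choose $r_n\uparrow1$ such that $h(r_n\zeta)$ has a non-zero limit
$\omega$-almost everywhere and tends to zero $\mu$-almost everywhere. Thus
$\mu\perp\omega$, and Lemma~\ref{L:ac} shows that $\mu=0$.
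\end{proof}

\section{Proof of the main result}\label{S:proof}

In the next two lemmas, $X$ is an arbitrary subset of $\bB_d$. For $f\in\cM$, let
$T_f$ be multiplication by $f$ on $\cH_X$. For a word $\alpha=(i_1,\ldots,i_m)$ in the
letters $1,\ldots,d$, write $z^\alpha=z_{i_1}\cdots z_{i_m}$, and put
\[
  B_m=\sum_{|\alpha|=m}T_{z^\alpha}^*T_{z^\alpha}.
\]

\begin{lem}\label{L:order}
If the Taylor series of $f\in\cM$ has no terms of degree less than $m$, then
$T_f^*T_f\le\|f\|_\cM^2B_m$.
\end{lem}

\begin{proof}
Assume that $\|f\|_\cM=1$. The range of $M_f$ lies in the subspace of $H^2_d$ with
reproducing kernel $\langle z,w\rangle^mk(z,w)$. Hence the kernel
$(\langle z,w\rangle^m-f(z)\overline{f(w)})k(z,w)$ is positive. By Leech's
factorization theorem \cite[Theorem 8.57]{AM02}, there is a contractive column of
multipliers $(f_\alpha)$ with $f=\sum_{|\alpha|=m}z^\alpha f_\alpha$. The row
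$(f_\alpha)$ is contractive by the column-row theorem. For $F\in\cH_X$, we obtain
\[
  \|fF\|^2=\Big\|\sum_\alpha f_\alpha z^\alpha F\Big\|^2
  \le\sum_\alpha\|z^\alpha F\|^2=\langle B_mF,F\rangle .\qedhere
\]
\end{proof}

Let $q$ be the quotient map onto the Calkin algebra of $\cH_X$. Let $\cJ_X$ be the set
of all $f\in\cM$ for which there is a constant $C$ with
\[
  q(T_f^*T_f)\le C\,q(B_m)\quad\text{for all }m\ge1 .
\]

\begin{lem}\label{L:obstruction}
If $\cH_X$ is not essentially normal, then there is a non-zero Carleson measure $\mu$
such that $f^\mu=0$ for all $f\in\cJ_X$.
\end{lem}

\begin{proof}
Represent the Calkin algebra faithfully and unitally on a Hilbert space, and put
$t_i=q(T_i)$. Since $I-\sum_iT_iT_i^*$ has rank one, $\sum_it_it_i^*=I$.

By a theorem of Athavale \cite{Athavale90}, every commuting tuple $s$ with
$\sum_is_i^*s_i=I$ extends to a commuting normal tuple with spectrum in the sphere.
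This applies to $t^*$. In particular, each $t_i^*$ is hyponormal, so
\[
  \Delta=I-\sum_it_i^*t_i=\sum_i(t_it_i^*-t_i^*t_i)
\]
is a sum of positive operators. If $\Delta=0$, then each $t_i$ is normal, and
Fuglede's theorem shows that $\cH_X$ is essentially normal. Hence there is a unit
vector $\eta$ with $y=\Delta^{1/2}\eta\neq0$.

The spectral theorem for the normal extension of $t^*$ yields a measure $\mu\neq0$ on
the sphere such that
\[
  \int|p|^2\,d\mu=\|p(t)^*y\|^2\qquad(p\in\bC[z]).
\]
The tuple $t^*$ is a row contraction with defect $\Delta$. Contractivity of the map
\eqref{E:poisson} for this tuple gives $\|p(t)^*y\|\le\|p\|_{H^2_d}$. Thus $\mu$ is a
Carleson measure.

Since $\sum_it_i^*t_i\le I$, the operators $q(B_m)$ decrease to a positive operator,
which we write as $A^2$ with $A\ge0$. We claim that
\begin{equation}\label{E:stable}
  p(t)^*y\in\ker A\qquad(p\in\bC[z]).
\end{equation}
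Indeed, $\sum_it_i^*A^2t_i=A^2$. The formula $s_iA=At_i$ therefore defines a commuting
tuple $s$ on the closure of $\ran A$ with $\sum_is_i^*s_i=I$. Both $s_i$ and $t_i^*$
are subnormal. The Fuglede-Putnam theorem, applied to their normal extensions and to
the extension of $A$ by zero, shows that $s_i^*A=At_i^*$. Hence $\ker A$ is invariant
under each $t_i^*$, and $A\Delta=A-\sum_is_i^*s_iA=0$. Since $y$ lies in the closure
of $\ran\Delta$, this proves \eqref{E:stable}.

Now let $f\in\cJ_X$, and let $p_n$ be the de la Vall\'ee Poussin means of its
homogeneous expansion. These are polynomials which agree with $f$ up to degree $n$,
satisfy $\|p_n\|_\cM\le3\|f\|_\cM$, and converge to $f$ in $H^2_d$. Consequently,
$p_n(t)^*y$ converges to a vector $x$ with $\|x\|=\|f^\mu\|_{L^2(\mu)}$. By
\eqref{E:stable}, we have $\langle q(B_m)x,x\rangle\to0$. Since $f\in\cJ_X$, it
follows that $q(T_f)x=0$. Lemma~\ref{L:order} now shows that
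\[
  \|p_n(t)x\|^2=\|q(T_{f-p_n})x\|^2
  \le16\|f\|_\cM^2\,\langle q(B_n)x,x\rangle\to0 .
\]
Therefore,
$\|x\|^2=\lim_n\langle x,p_n(t)^*y\rangle=\lim_n\langle p_n(t)x,y\rangle=0$, and so
$f^\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first assertion is the case $Y=\emptyset$, $\cH_Y=\{0\}$ of the second. Put
$X=Y\cup V$. We may discard the components of $V$ on which all of $I(Y)$ vanishes,
since this does not change $I(X)$. If no component remains, we are done.

The space $I(Y)$ is generated by the multipliers it contains (Beurling's theorem for
$H^2_d$, see \cite[Section 8.5]{AM02}). Hence, for each remaining component, the
elements of $\cM\cap I(Y)$ which vanish on it form a proper closed subspace. By
Baire's theorem, there is a contractive multiplier $\psi\in I(Y)$ which is not
identically zero on any component of $V$.

Let $u,v$ be as in Theorem~\ref{T:compare}, and let $g\in\cM$ be an extension of $uv$.
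For $F\in\cH_X$, we have $\|\psi gF\|_{\cH_X}\le\|gF\|_{\cH_V}$, because $\psi$
vanishes on $Y$. Since $\sum_iU_i^*U_i=I$,
\[
  \|gF\|_{\cH_V}^2\le\|uF\|_{\cK}^2
  =\sum_{|\alpha|=m}\|uz^\alpha F\|_{\cK}^2
  \le\sum_{|\alpha|=m}\|z^\alpha F\|_{\cH_V}^2\le\langle B_mF,F\rangle
\]
for all $m$. Thus $\psi g\in\cJ_X$.

Next, let $f\in\cM\cap I(V)$, and let $J:\cH_X\to\cH_Y$ be the restriction map. Since
$f$ vanishes on $V$, we have $T_f^*T_f\le\|f\|_\cM^2J^*J$. If $B_m^Y$ denotes the
analogue of $B_m$ on $\cH_Y$, then $J^*B_m^YJ\le B_m$. Moreover, $B_m^Y-I$ is compact,
as $\cH_Y$ is essentially normal. Hence $q(J^*J)\le q(B_m)$ for all $m$, and so
$f\in\cJ_X$.

Suppose that $\cH_X$ is not essentially normal. By Lemma~\ref{L:obstruction}, there is
a Carleson measure $\mu\neq0$ such that $(\psi g)^\mu=0$ and $f^\mu=0$ for all
$f\in\cM\cap I(V)$. Since $\psi g$ is not identically zero on any component of $V$,
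this contradicts Lemma~\ref{L:zero}.
\end{proof}

\begin{rem}
(a) It matters that $V$ carries its reduced structure. The invariant subspaces of
$H^2_2$ between $z_2^2H^2_2$ and $I(\{z_2=0\})$ correspond to the invariant subspaces
of the Bergman shift. These can have infinite index, and then the quotient is not
essentially normal, although it lives on a single disk (compare \cite{GRS05}).

(b) Because it passes through the Calkin algebra, the proof gives compactness only. We
do not know whether the commutators $[T_i^*,T_j]$ on $\cH_V$ always belong to a
Schatten class. The argument also uses that $d$ is finite.
\end{rem}

\end{document}
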